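\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\uF}{\underline{F}}

\begin{document}
\title{Sharp Bounds on Treatment Effects\\ in Small Groups without Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper derives sharp bounds on treatment effects when treatment is unconfounded within groups of fixed size $T$ and the group propensity scores are unrestricted. Suppose each outcome is used together with the treatments of its group, as in the limited pooling framework of Lee and Weidner (2026). Under unconfoundedness for one potential outcome, the identified set for its distribution consists of all distributions that dominate an explicit sub-probability measure. The formula holds for every $T$ and every outcome distribution. It needs no reference propensity score, and it can give point identification in pairs where existing bounds do not. Unconfoundedness for both potential outcomes, and data on all outcomes of a group, are handled exactly by a convex program. If outcomes are also conditionally i.i.d., we give conditions under which the formula stays sharp, and we prove that sharp identification is NP-hard in general. Our confidence intervals are valid in finite samples and converge to the closed-form bounds for every distribution in the model.

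\medskip\noindent\textbf{Keywords:} Partial identification, limited overlap, fixed effects, sibling designs, moment problem
\end{abstract}

\section{Introduction}

Comparisons within small groups are a standard way to remove confounding. The groups may be families, repeated observations of one person, or cells defined by many covariates. When treatment is as good as random within groups, such comparisons identify the average effect in groups that contain both treated and untreated members (Arkhangelsky and Imbens, 2024). These groups can be a small and unrepresentative part of the population (Miller, Shenhav, and Grosz, 2023).

Population effects are in general only partially identified, because a group's propensity score cannot be estimated from a few members and may equal zero or one. Chernozhukov, Fern\'andez-Val, Hahn, and Newey (2013) assign worst-case outcomes to the groups without treatment variation. Lee and Weidner (2026) show that one can do better by weighting each outcome with a function of the other members' treatments. Their \emph{limited pooling} bounds depend on a reference propensity score chosen by the researcher. To our knowledge, the sharp bounds in this framework have not been determined, even for pairs.

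This paper determines them for every group size $T$. Our main result concerns one potential outcome at a time. Let $f_k(y)$ be the density of a treated member having outcome $y$ in a given treatment pattern with $k$ treated members. The only unknown object is $f_0(y)$, the density of the treated potential outcome in groups where nobody is treated. We show that the data impose exactly two restrictions on $f_0$. Its integral is known, and
\[
f_0(y)\ \ge\ v(y)'H(y)^{+}v(y),\qquad v=(f_i)_{1\le i\le T/2},\quad H=(f_{i+j})_{1\le i,j\le T/2},
\]
where $H^+$ is the Moore--Penrose inverse. For pairs and triples, this reads $f_0\ge f_1^2/f_2$.

The result has several consequences. First, it gives sharp bounds for means, distribution functions, and quantiles at once, and it extends to logit assignment with member-level covariates. Second, it shows what the existing bounds leave unused. A sharp bound needs up to $\lfloor T/2\rfloor$ reference scores, they must vary with the outcome, and the data determine them. Third, it gives an exact expression for the size of the identified set and a necessary and sufficient condition for point identification. Lastly, it supports inference without overlap or smoothness conditions.

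We also study stronger assumptions and richer data. If both potential outcomes are unconfounded, or if all outcomes of a group are used jointly, the sharp bounds solve a convex program, which is semidefinite for finitely many outcome values. If the outcomes are used jointly and are also assumed conditionally i.i.d., we do not have a general formula. We give three cases in which the closed form remains sharp, and we prove that the general problem is NP-hard already for pairs.

Section \ref{sec:lit} reviews earlier work. Section \ref{sec:model} sets up the model, and Section \ref{sec:id} contains the identification results. Section \ref{sec:inf} treats inference, Section \ref{sec:num} compares the bounds numerically, and Section \ref{sec:con} concludes. All proofs are in the appendix.

\subsection{Related Literature}\label{sec:lit}

The closest paper is Lee and Weidner (2026). Their bounds interpolate between those of Manski (1990) and inverse propensity weighting. They study undominated bounds for pairs and propose a one-parameter family for each larger $T$. Our results differ in that they are sharp for the data these bounds use. They are never wider, and they can be strictly narrower than the best member of that family even for pairs.

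This paper also relates to work on short panels. The bounds of Chernozhukov et al.\ (2013) do not restrict the treatment process, so they do not exploit conditional independence of the treatments. Arkhangelsky and Imbens (2024) model the assignment and focus on subpopulations with overlap. De Paula and Tamer (2026) bound the average treatment effect from repeated stochastic choices, and they note that their bounds need not be sharp once all panel moments are imposed.

Our main tool is the classical theory of moments on an interval (Karlin and Studden, 1966). It has long been used to bound the number of unseen species or individuals. See Harris (1959), Chao (1987), Mao and Lindsay (2007), and Mao (2008), and see B\"ohning et al.\ (2013) for Chao's bound with covariates. Lemma \ref{lem:one} is a version of these results and is not new. We apply it at each outcome value and show that this exhausts the information about the causal parameters. Davezies, D'Haultf{\oe}uille, and Laage (2021) and Dobronyi, Gu, and Kim (2021) use moment theory in panels with a logit model for the outcome, whereas we leave the outcome unmodeled. Identified sets described by an envelope density appear in Kitagawa (2021) for instrumental variable models.

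\section{Model Setup and Target Parameters}\label{sec:model}

Consider a population of groups with $T\ge2$ members. Member $t$ has a treatment $D_t\in\{0,1\}$, potential outcomes $Y_t(0),Y_t(1)\in\Y$, and an observed outcome $Y_t=Y_t(D_t)$. The set $\Y\subseteq[0,1]$ is compact and contains $0$ and $1$.\footnote{Theorems \ref{thm:main} and \ref{thm:size} hold with the same proofs for any Borel set $\Y\subseteq\mathbb R$.} Write $D=(D_1,\dots,D_T)$ and $N=\sum_tD_t$. We study member $1$, who may be chosen at random, and we abbreviate $Y=Y_1$ and $Y(d)=Y_1(d)$. All identification statements can be read as conditional on observed covariates and on group size. Throughout,
\[
r=\lfloor T/2\rfloor,\qquad e=T-2r,\qquad b_k(p)=p^k(1-p)^{T-k}.
\]

\begin{assumption}\label{as:one}
There is a random variable $P\in[0,1]$ such that, given $(P,Y(1))$, the treatments $D_1,\dots,D_T$ are i.i.d.\ Bernoulli$(P)$.
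\end{assumption}

The group propensity score $P$ is unobserved. It may depend on $Y(1)$ in any way and may have atoms at $0$ and $1$. Exchanging the treatment labels gives the version for $Y(0)$. We also consider two stronger assumptions.

\begin{assumption}\label{as:two}
For a given $m\in\{1,\dots,T\}$, let $V=(Y_t(0),Y_t(1))_{t\le m}$. There is a random variable $P\in[0,1]$ such that, given $(P,V)$, the treatments are i.i.d.\ Bernoulli$(P)$.
\end{assumption}

\begin{assumption}\label{as:iid}
There are a random variable $P\in[0,1]$ and a random distribution $R$ on $\Y$ such that, given $(P,R)$, the variables $D_1,\dots,D_T,Y_1(1),\dots,Y_T(1)$ are independent, with $D_t\sim\mathrm{Bernoulli}(P)$ and $Y_t(1)\sim R$.
\end{assumption}

The \emph{two-arm version} of Assumption \ref{as:iid} replaces $Y_t(1)$ by the pair $(Y_t(0),Y_t(1))$, with $R$ a distribution on $\Y^2$. This is the within-group model of Lee and Weidner (2026).

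The \emph{limited pooling data} are the distribution of $(Y,D)$. The \emph{full data} are the distribution of $(Y_1,\dots,Y_T,D)$. A joint distribution of latent and observed variables is \emph{compatible} if it satisfies the stated assumption and generates the stated data. The true distribution is always taken to be compatible. The \emph{identified set} of a parameter is the set of its values over all compatible distributions.

Our basic target is the distribution $F$ of $Y(1)$, and symmetrically that of $Y(0)$. They determine the average treatment effect (ATE), quantile effects, and the effect on the treated, $\mathrm{ATT}=(\E[Y]-\E[Y(0)])/\PP(D_1=1)$.

\section{Identification Analysis}\label{sec:id}

We first derive the identified set under Assumption \ref{as:one} and measure its size. We then ask what Assumptions \ref{as:two} and \ref{as:iid} add.

\subsection{The Identified Set in Closed Form}

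For $k=1,\dots,T$, the limited pooling data identify the measure
\begin{equation}\label{eq:M}
M_k(A)=\frac{\PP(Y\in A,\ D_1=1,\ N=k)}{\binom{T-1}{k-1}}=\E\big[1\{Y(1)\in A\}\,b_k(P)\big].
\end{equation}
Define $M_0$ by the last expression with $k=0$. Then $F=\sum_{k=0}^T\binom Tk M_k$, so only $M_0$ is unknown. For a probability measure $G$ on $[0,1]$, let
\[
\lambda(G)=\inf\Big\{\int(1-p)^eq(p)^2\,G(dp):\ q\text{ a polynomial},\ \deg q\le r,\ q(0)=1\Big\}.
\]
The next lemma implies that $\lambda(G)$ is the largest atom at zero that the first $T$ moments of $G$ allow.

\begin{lemma}\label{lem:one}
Let $x_k=\int b_k\,dG$, $v=(x_i)_{i=1}^r$, and $H=(x_{i+j})_{i,j=1}^r$.
\begin{itemize}
\item[(i)] The matrix $H$ is positive semidefinite, $v$ is in its range, the infimum is attained, and $\lambda(G)=x_0-v'H^+v$.
\item[(ii)] There is a measure $G^*$ on $(0,1]$, supported on the point $1$ and at most $r$ other points, such that $G^*+\lambda(G)\delta_0$ and $G$ have the same moments of orders $0,\dots,T$.
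\end{itemize}
\end{lemma}

Let $f_k$ be the density of $M_k$ with respect to a $\sigma$-finite measure $\mu$ that dominates $M_1,\dots,M_T$. Form $v(y)$ and $H(y)$ from $f_1(y),\dots,f_T(y)$ as in the lemma, and define
\begin{equation}\label{eq:env}
\uF(dy)=\Big\{\sum_{k=1}^T\binom Tk f_k(y)+v(y)'H(y)^+v(y)\Big\}\mu(dy),\qquad \Delta=1-\uF(\Y).
\end{equation}
The expression in braces is homogeneous of degree one in $(f_k)$, so $\uF$ does not depend on $\mu$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{as:one} and with limited pooling data, the identified set for $F$ is the set of all probability measures $F'$ on $\Y$ such that $F'(A)\ge\uF(A)$ for every Borel set $A$. The same holds under Assumption \ref{as:iid} with these data.
\end{theorem}

Thus a fraction $1-\Delta$ of the distribution is known, and nothing is known about the rest.

\begin{corollary}\label{cor:mean}
In the setting of Theorem \ref{thm:main}, the identified set for $\E[Y(1)]$ is $[L,L+\Delta]$, where $L=\int y\,\uF(dy)$. If Assumption \ref{as:one} is imposed for each potential outcome, with possibly different latent scores, then the identified set for the two marginal distributions is the product of the two sets given by Theorem \ref{thm:main}.
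\end{corollary}

Applied to $Y(0)$, the corollary gives the sharp bounds on the ATT when only $Y(0)$ is assumed unconfounded.

Members of a group often differ in age, birth order, or calendar time. A fixed effects logit model for the treatment multiplies the odds of member $t$ by a factor $w_t=\exp(x_t'\gamma)$, where $\gamma$ is identified by conditional likelihood under the usual rank condition. Write $w^d=\prod_tw_t^{d_t}$ and $|d|=\sum_td_t$.

\begin{proposition}\label{prop:logit}
Suppose that, given $(P,Y(1))$, the treatments are independent with success probabilities $w_tP/(1-P+w_tP)$, for known $w_t>0$. Then the first statement of Theorem \ref{thm:main} holds after replacing $\binom{T-1}{k-1}$ in \eqref{eq:M} by $\sum_{|d|=k,\,d_1=1}w^d$ and $\binom Tk$ in \eqref{eq:env} by $\sum_{|d|=k}w^d$.
\end{proposition}

\subsection{Size of the Identified Set}

Let $G_y$ be the true distribution of $P$ given $Y(1)=y$, and write $(a)_j=a(a+1)\cdots(a+j-1)$.

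\begin{theorem}\label{thm:size}
Under Assumption \ref{as:one}, $\Delta=\E[\lambda(G_{Y(1)})]$. Moreover:
\begin{itemize}
\item[(i)] $F$ is point identified from the limited pooling data if and only if, for $F$-almost every $y$, the measure $(1-p)^eG_y(dp)$ is concentrated on at most $r$ points of $(0,1]$.
\item[(ii)] If $P\ge a$ almost surely for some $a\in(0,1)$, then $\Delta\le4\{(1-\sqrt a)/(1+\sqrt a)\}^{2r}$.
\item[(iii)] If $c_1B\le G_y\le c_2B$ as measures for $F$-almost every $y$, where $B=\mathrm{Beta}(a,b)$, then $c_1\lambda(B)\le\Delta\le c_2\lambda(B)$, and
\[
\lambda(B)=\frac{r!\,(b)_{r+e}}{(a+1)_r\,(a+b)_{r+e}}.
\]
\end{itemize}
\end{theorem}

The researcher does not need to know which case applies, since \eqref{eq:env} involves only the data.

The theorem places the existing bounds in a common family. Worst-case imputation for the never-treated groups has width $\E[(1-P)^T]$, which corresponds to $q(p)=(1-p)^r$. The order-$T$ bounds of Lee and Weidner (2026) have width $\E[(1-P)^e(1-P/p_*)^{2r}]$, which corresponds to placing all $r$ roots of $q$ at the reference score $p_*$. The sharp bounds choose the roots freely, and separately for each outcome value.\footnote{Theorem 1 of Lee and Weidner (2026) states that every undominated bound for pairs has a constant $p_*$. This family has to be enlarged. With any measurable function $p_*(y)$ taking values in a compact subset of $(0,1]$, their upper bound remains valid, and its bias at a degenerate outcome $Y(1)=y$ is $(1-y)(1-p/p_*(y))^2$. The bias of a dominating bound would be a quadratic in $p$ between zero and this function, and hence a multiple of it. Validity at $p=0$ forces the multiple to be one.}

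\subsection{An Exact Convex Program for Both Potential Outcomes}

Under Assumption \ref{as:two}, both potential outcomes share one propensity score, and this can tighten the bounds. Let $T=2$, let $P$ be uniform, and suppose $Y(1)=0$ and $Y(0)=1$. Corollary \ref{cor:mean} gives $\mathrm{ATE}\le-1/2$. With a common score, every compatible distribution satisfies
\[
\mathrm{ATE}\le-1+\PP(P\in\{0,1\})\le-1+\E[(2P-1)^2]=-2/3.
\]

To use all such restrictions, we treat the values of $V$ as response types, as in Balke and Pearl (1997), and attach a distribution of $P$ to each type. Let the data be the distribution of $O=(Y_1,\dots,Y_m,D)$. The cases $m=1$ and $m=T$ give the limited pooling data and the full data. Write $o(z,d)$ for the value of $O$ when $V=z$ and $D=d$, and let
\[
Kh(z,p)=\sum_{d\in\{0,1\}^T}b_{|d|}(p)\,h(o(z,d)).
\]

\begin{theorem}\label{thm:two}
Under Assumption \ref{as:two}, the identified set for $\E[\phi(V)]$, with $\phi$ continuous, is a compact interval. Its lower endpoint is
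\[
\sup\big\{\E[h(O)]:\ h\text{ continuous},\ Kh(z,p)\le\phi(z)\text{ for all }(z,p)\big\},
\]
and its upper endpoint is obtained symmetrically. If $\Y$ is finite, the identified set is the set of values of $\sum_z\phi(z)\sum_k\binom Tkx_k(z)$ subject to
\begin{gather*}
\sum_{(z,d):\,o(z,d)=o}x_{|d|}(z)=\PP(O=o)\quad\text{for all }o,\\
\big(x_{i+j}(z)\big)_{i,j=0}^{\lfloor T/2\rfloor}\succeq0,\qquad\big(x_{i+j+1}(z)\big)_{i,j=0}^{\lfloor(T-1)/2\rfloor}\succeq0\quad\text{for all }z.
\end{gather*}
For $m=1$, the identified set is the same under the two-arm version of Assumption \ref{as:iid}.
\end{theorem}

In particular, the case $m=1$ gives the best possible limited pooling bounds in the model of Lee and Weidner (2026). For a binary outcome, the program has $4(T+1)$ variables.

\subsection{Conditionally Independent Outcomes}

With full data, Assumption \ref{as:iid} makes the other members' outcomes informative about the group. The next theorem limits what this can add. Let $G_R$ be the distribution of $P$ given $R$. For pairs, write $\pi_{yy'}=\PP(D=(1,1),Y_1=y,Y_2=y')$ and $\pi_y=\PP(D=(1,0),Y_1=y)$.

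\begin{theorem}\label{thm:iid}
Under Assumption \ref{as:iid} and with full data, the identified set for $\E[Y(1)]$ is an interval whose length lies between $\E[\lambda(G_R)]$ and $\Delta$. Moreover:
\begin{itemize}
\item[(i)] If $P$ and $R$ are independent under the true distribution, the identified set for $F$ is the set in Theorem \ref{thm:main}.
\item[(ii)] If the two-arm version is imposed, $P$ and $R$ are independent under the true distribution, and $T$ is odd, the identified set for the two marginals is the product set in Corollary \ref{cor:mean}.
\item[(iii)] If $T=2$, $\Y=\{0,1\}$, $\pi_{11}\pi_{00}>0$, $\pi_{11}\pi_0\ge\pi_{10}\pi_1$, and $\pi_{00}\pi_1\ge\pi_{10}\pi_0$, the identified set for $F$ is the set in Theorem \ref{thm:main}.
\end{itemize}
\end{theorem}

In (i) and (ii), independence is a property of the truth that the researcher does not impose. The inequalities in (iii) can be checked from the data. They say that the success rate of a treated member with an untreated partner lies between the success rates of treated members whose treated partners failed and succeeded.

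Outside such cases, no efficiently computable description should be expected.

\begin{theorem}\label{thm:hard}
Let $T=2$. The following problem is NP-hard under polynomial-time Turing reductions. The input consists of a finite set $\Y$, rational full data that are guaranteed to be compatible with Assumption \ref{as:iid}, and a rational number $\theta$. The task is to decide whether $\theta$ is in the identified set for $\PP(Y(1)\ne0)$.
\end{theorem}

\section{Inference Procedure}\label{sec:inf}

Estimating \eqref{eq:env} directly would require inverting matrices that may be singular. We instead write the bound as a supremum of means, each of which is a valid bound. Selecting such a bound on a separate sample follows Ji, Lei, and Spector (2023). For $g\in\mathbb R^r$, with $g_k=0$ for $k>r$, define
\[
\omega_k(g)=\binom Tk+2g_k-\sum_{i+j=k,\ i,j\ge1}g_ig_j .
\]
For a bounded function $g:\Y\to\mathbb R^r$, let $W_g=\omega_N(g(Y))/\binom{T-1}{N-1}$ if $D_1=1$, and $W_g=0$ otherwise. With $g^*=H^+v$, Lemma \ref{lem:one}(i) and completion of the square give
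\begin{equation}\label{eq:gap}
L-\E[YW_g]=\int y\,\{g(y)-g^*(y)\}'H(y)\{g(y)-g^*(y)\}\,\mu(dy)\ \ge\ 0 .
\end{equation}
An error in $g$ therefore has a second-order effect and can only widen the bounds. The same identity holds with $(1-L-\Delta,1-Y,1-y)$ in place of $(L,Y,y)$.

Suppose we observe $2n$ i.i.d.\ groups. Split $[0,1]$ into $J_n$ equal intervals, where $J_n$ is a power of two. Let $\mathcal G_n$ be the set of functions that are constant on each interval and take values in $[-B_n,B_n]^r$.

\medskip\noindent\textbf{Step 1.} On the first $n$ groups, choose $\hat g_L$ and $\hat g_U$ in $\mathcal G_n$ to maximize the sample means of $YW_g$ and $(1-Y)W_g$, respectively.

\medskip\noindent\textbf{Step 2.} On the other $n$ groups, let $\hat L$ be the sample mean of $YW_{\hat g_L}$, and let $\hat U$ be that of $1-(1-Y)W_{\hat g_U}$.

\medskip\noindent\textbf{Step 3.} Report $[\hat L-c_n,\hat U+c_n]$, where $c_n=C_n\sqrt{2\log(2/\alpha)/n}$ and $C_n=2^T+2B_n+rB_n^2$.

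\begin{theorem}\label{thm:inf}
Under Assumption \ref{as:one}, the reported interval contains $[L,L+\Delta]$ with probability at least $1-\alpha$, for every $n$. If $J_n\to\infty$, $B_n\to\infty$, and $B_n^4J_n/n\to0$, its endpoints converge in probability to $L$ and $L+\Delta$.
\end{theorem}

\section{Numerical Illustration}\label{sec:num}

We use two designs with $P$ uniform on $[0,1]$. In the first, $Y(1)$ is independent of $P$, so any gain comes from using several reference scores. For even $T$, worst-case imputation has width $1/(T+1)$. The best single reference score has width $\min_{x\ge0}(1+x^{T+1})/\{(T+1)(1+x)\}$, where $x=1/p_*-1$, and this is of order $1/T$. By Theorem \ref{thm:size}, the sharp width is $4/(T+2)^2$. Table \ref{tab:one} reports the values.

\begin{table}[h]
\centering
\caption{Width of the Bounds on $\E[Y(1)]$ in the First Design}\label{tab:one}
\begin{tabular}{lccccc}
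\toprule
&$T=2$&$T=4$&$T=6$&$T=10$&$T=20$\\
\midrule
Manski&0.500&0.500&0.500&0.500&0.500\\
Worst case for never-treated groups&0.333&0.200&0.143&0.091&0.048\\
Lee--Weidner, best $p_*$&0.250&0.135&0.091&0.054&0.027\\
Sharp&0.250&0.111&0.063&0.028&0.008\\
\bottomrule
\end{tabular}
\end{table}

In the second design, $T=2$ and $Y(1)=P$, so any gain comes from letting the reference score vary with the outcome. The Manski bounds are $[1/3,5/6]$, and worst-case imputation gives $[5/12,3/4]$. The Lee--Weidner bounds are $[4/9,2/3]$ when $p_*$ is optimized separately for each endpoint. Here $f_1(y)=y(1-y)$ and $f_2(y)=y^2$, so the density in \eqref{eq:env} is $2y(1-y)+y^2+(1-y)^2=1$. The whole distribution of $Y(1)$ is point identified, and $\E[Y(1)]=1/2$.

\section{Conclusion}\label{sec:con}

This paper determines what limited pooling can reveal about treatment effects. For one potential outcome, the identified set has a closed form for every group size. For both potential outcomes, with limited pooling or full data, it is given by a convex program. Imposing conditional independence of the outcomes on the full data leaves the closed form sharp in several cases, but makes the general problem NP-hard.

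\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item \textsc{Arkhangelsky, D. and G. W. Imbens} (2024): ``Fixed Effects and the Generalized Mundlak Estimator,'' \emph{Review of Economic Studies}, 91, 2545--2571.
\item \textsc{Balke, A. and J. Pearl} (1997): ``Bounds on Treatment Effects from Studies with Imperfect Compliance,'' \emph{Journal of the American Statistical Association}, 92, 1171--1176.
\item \textsc{B\"ohning, D., A. Vidal-Diez, R. Lerdsuwansri, C. Viwatwongkasem, and M. Arnold} (2013): ``A Generalization of Chao's Estimator for Covariate Information,'' \emph{Biometrics}, 69, 1033--1042.
\item \textsc{Chao, A.} (1987): ``Estimating the Population Size for Capture-Recapture Data with Unequal Catchability,'' \emph{Biometrics}, 43, 783--791.
\item \textsc{Chernozhukov, V., I. Fern\'andez-Val, J. Hahn, and W. Newey} (2013): ``Average and Quantile Effects in Nonseparable Panel Models,'' \emph{Econometrica}, 81, 535--580.
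\item \textsc{Davezies, L., X. D'Haultf{\oe}uille, and L. Laage} (2021): ``Identification and Estimation of Average Causal Effects in Fixed Effects Logit Models,'' arXiv:2105.00879.
\item \textsc{de Paula, \'A. and E. Tamer} (2026): ``Stochastic Potential Choices and Outcomes,'' arXiv:2607.21413.
\item \textsc{Dickinson, P. J. C. and L. Gijben} (2014): ``On the Computational Complexity of Membership Problems for the Completely Positive Cone and Its Dual,'' \emph{Computational Optimization and Applications}, 57, 403--415.
\item \textsc{Dobronyi, C., J. Gu, and K. Kim} (2021): ``Identification of Dynamic Panel Logit Models with Fixed Effects,'' arXiv:2104.04590.
\item \textsc{Harris, B.} (1959): ``Determining Bounds on Integrals with Applications to Cataloging Problems,'' \emph{Annals of Mathematical Statistics}, 30, 521--548.
\item \textsc{Ji, W., L. Lei, and A. Spector} (2023): ``Model-Agnostic Covariate-Assisted Inference on Partially Identified Causal Effects,'' arXiv:2310.08115.
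\item \textsc{Karlin, S. and W. J. Studden} (1966): \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}, Interscience.
\item \textsc{Kechris, A. S.} (1995): \emph{Classical Descriptive Set Theory}, Springer.
\item \textsc{Kitagawa, T.} (2021): ``The Identification Region of the Potential Outcome Distributions under Instrument Independence,'' \emph{Journal of Econometrics}, 225, 231--253.
\item \textsc{Lee, S. and M. Weidner} (2026): ``Bounding Treatment Effects by Pooling Limited Information across Observations,'' arXiv:2111.05243, version of May 2026.
\item \textsc{Manski, C. F.} (1990): ``Nonparametric Bounds on Treatment Effects,'' \emph{American Economic Review}, 80, 319--323.
\item \textsc{Mao, C. X.} (2008): ``On the Nonidentifiability of Population Sizes,'' \emph{Biometrics}, 64, 977--981.
\item \textsc{Mao, C. X. and B. G. Lindsay} (2007): ``Estimating the Number of Classes,'' \emph{Annals of Statistics}, 35, 917--930.
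\item \textsc{Miller, D. L., N. Shenhav, and M. Grosz} (2023): ``Selection into Identification in Fixed Effects Models, with Application to Head Start,'' \emph{Journal of Human Resources}, 58, 1523--1566.
\item \textsc{Sion, M.} (1958): ``On General Minimax Theorems,'' \emph{Pacific Journal of Mathematics}, 8, 171--176.
\end{list}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:one}]
(i) The polynomials of degree at most $r$ with $q(0)=1$ are exactly
\[
q_g(p)=(1-p)^r-\sum_{i=1}^rg_i\,p^i(1-p)^{r-i},\qquad g\in\mathbb R^r .
\]
Expanding the square gives $\int(1-p)^eq_g^2\,dG=x_0-2g'v+g'Hg$. This quadratic is nonnegative for all $g$. Hence $H\succeq0$, $v$ is in the range of $H$, and the minimum is attained at $g=H^+v$ with the stated value.

(ii) Let $\tau(dp)=p(1-p)^eG(dp)$. If the support of $\tau$ has at most $r$ points, put $\tau^*=\tau$. Otherwise let $\tau^*$ be the $r$-point Gauss quadrature rule for $\tau$, which has positive weights, has its nodes in $(0,1)$, and is exact for polynomials of degree at most $2r-1$. In both cases $p(1-p)^e>0$ at the atoms of $\tau^*$, so we can define $G^\circ=\tau^*/\{p(1-p)^e\}$.

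If $e=0$, put $G^*=G^\circ$. It matches the moments of $G$ of orders $1,\dots,T$.

If $e=1$, let $s$ be a polynomial of degree at most $r-1$ that equals $1/(1-p)$ at the atoms of $\tau^*$. The polynomial $2s-(1-p)s^2$ has degree at most $2r-1$. It is at most $1/(1-p)$ on $[0,1)$, with equality at those atoms. Therefore
\[
\int p\,dG^\circ=\int\{2s-(1-p)s^2\}\,d\tau^*=\int\{2s-(1-p)s^2\}\,d\tau\le\int p\,dG .
\]
Obtain $G^*$ from $G^\circ$ by adding the difference of the two ends as an atom at $1$. Then $G^*$ and $G$ give the same integral to $p$ and to $p^j(1-p)$ for $j=1,\dots,2r$. So they again have the same moments of orders $1,\dots,T$.

Let $a=1-G^*((0,1])$. For every admissible $q$, the polynomial $(1-p)^eq^2$ has degree at most $T$ and constant term one. Hence
\[
\int(1-p)^eq^2\,dG=a+\int(1-p)^eq^2\,dG^* .
\]
The last integral is nonnegative, and it is zero when $q$ vanishes at the atoms of $\tau^*$. Thus $a=\lambda(G)$.
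\end{proof}

When $G$ is a conditional distribution, we need a measurable choice of $G^*$ that satisfies the moment identity in (ii). Consider the pairs $(G,G')$ of probability measures on $[0,1]$ that have the same first $T$ moments and satisfy $G'(\{0\})\ge\lambda(G)$. Both $\lambda$ and $G'\mapsto G'(\{0\})$ are upper semicontinuous in the weak topology. This set is therefore Borel with compact sections, and the sections are nonempty by the lemma. A Borel set with nonempty compact sections has a Borel selection $G\mapsto G'$ (Kechris, 1995, Theorem 18.18). Since also $G'(\{0\})\le\lambda(G')=\lambda(G)$, the restriction of $G'$ to $(0,1]$ serves as $G^*$.

\begin{proof}[Proof of Theorem \ref{thm:main} and Proposition \ref{prop:logit}]
We treat general weights, so that Theorem \ref{thm:main} is the case $w_t=1$. Let $s_k=\sum_{|d|=k}w^d$ and $\Omega(p)=\sum_ks_kb_k(p)=\prod_t(1-p+w_tp)$, which is positive on $[0,1]$. The conditional probability of $D=d$ is $w^db_{|d|}(P)/\Omega(P)$.

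Take any compatible distribution. Let $\nu$ be the distribution of $(Y(1),P)$ divided by $\Omega(p)$, and put $M_k(A)=\int_{A\times[0,1]}b_k\,d\nu$ for $k=0,\dots,T$. Then
\begin{equation}\label{eq:joint}
\PP(Y(1)\in A,\ D=d)=w^dM_{|d|}(A),\qquad F=\sum_{k=0}^Ts_kM_k .
\end{equation}
In particular, $M_1,\dots,M_T$ are the observed measures in the statement. Write $\nu(dy,dp)=\rho(dy)G_y(dp)$ with probability measures $G_y$. The density of $M_k$ with respect to $\rho$ is $\int b_k\,dG_y$. Taking $\mu=\rho$ and using Lemma \ref{lem:one}(i) and $s_0=1$, we obtain
\begin{equation}\label{eq:diff}
F(dy)-\uF(dy)=\lambda(G_y)\,\rho(dy).
\end{equation}
Thus $F\ge\uF$.

Conversely, let $F'\ge\uF$ be a probability measure. Starting from the true $\nu$, define
\[
\nu'(dy,dp)=\rho(dy)\,G_y^*(dp)+(F'-\uF)(dy)\,\delta_0(dp),
\]
and let $M'_k$ be the corresponding measures. Since $b_k(0)=1\{k=0\}$, Lemma \ref{lem:one}(ii) gives $M_k'=M_k$ for $k\ge1$. Together with \eqref{eq:diff}, it also gives
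\[
M_0'=M_0-(F-\uF)+(F'-\uF).
\]
Hence $\sum_ks_kM_k'=F'$, so $\Omega\nu'$ is a probability measure with first marginal $F'$. Draw $(Y(1),P)$ from it, and draw $D$ as the model prescribes. By \eqref{eq:joint}, the distribution of $(Y(1),D)$ on the event $\{N\ge1\}$ is the true one. Consequently, so is $\PP(N=0)$. Finally, draw $Y(0)$ from its true conditional distribution given $D$. The resulting distribution of $(Y,D)$ is the observed one.

For the last statement of the theorem, Assumption \ref{as:iid} implies Assumption \ref{as:one}. Conversely, the construction satisfies Assumption \ref{as:iid} if we take $R=\delta_{Y(1)}$ and $Y_t(1)=Y(1)$ for all $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
The identified set for $F$ consists of the measures $\uF+\Delta Q$, where $Q$ is any distribution on $\Y$. The mean of $Q$ ranges over $[0,1]$. For the second statement, take one compatible distribution for each arm. Both have the observed distribution of $D$. Given $D$, draw the potential outcome and latent score of each arm from the corresponding conditional distribution, independently across arms. Both assumptions hold. The distribution of $(Y(d),D)$ on $\{D_1=d\}$ is the observed one for each $d$.
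\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
When $w_t=1$ we have $\rho=F$, so integrating \eqref{eq:diff} gives the formula for $\Delta$.

(i) Point identification holds if and only if $\Delta=0$. Since the infimum is attained, $\lambda(G)=0$ if and only if $(1-p)^eG(dp)$ is concentrated on the zeros of an admissible $q$. The possible zero sets in $[0,1]$ are the sets of at most $r$ nonzero points.

(ii) Let $C$ be the Chebyshev polynomial of degree $r$, and take
\[
q(p)=C\Big(\frac{1+a-2p}{1-a}\Big)\Big/C\Big(\frac{1+a}{1-a}\Big).
\]
The numerator has absolute value at most one on $[a,1]$. The denominator equals $(\kappa^r+\kappa^{-r})/2$, where $\kappa=(1-\sqrt a)/(1+\sqrt a)$. Thus $q^2\le4\kappa^{2r}$ on $[a,1]$.

(iii) The two inequalities follow from the definition of $\lambda$. Put $\beta=b+e$, and consider the Jacobi polynomial
\[
q(p)=\frac{p^{-a}(1-p)^{1-\beta}}{(a+1)_r}\,\frac{d^r}{dp^r}\big\{p^{a+r}(1-p)^{\beta+r-1}\big\}.
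\]
It has degree $r$ and $q(0)=1$. Under the weight $p^{a-1}(1-p)^{\beta-1}$, integration by parts shows that it is orthogonal to $p,\dots,p^r$. Hence it is the minimizer, and $q^2$ has the same integral as $q$. Integrating by parts $r$ times, with vanishing boundary terms, gives
\[
\int_0^1q(p)\,p^{a-1}(1-p)^{\beta-1}dp=\frac{r!}{(a+1)_r}\int_0^1p^{a-1}(1-p)^{\beta+r-1}dp .
\]
Dividing by the normalizing constant of $B$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
A distribution $\Pi$ of $(V,P)$ is compatible if and only if $\int Kh\,d\Pi=\E[h(O)]$ for every continuous $h$. Since $Kh$ is continuous on a compact space, the compatible $\Pi$ form a nonempty, convex, weakly compact set. The identified set is therefore a compact interval. Its lower endpoint is
\[
\min_\Pi\sup_h\Big\{\E[h(O)]+\int(\phi-Kh)\,d\Pi\Big\},
\]
where $\Pi$ now ranges over all probability measures. The objective is affine and continuous in each argument, and the set of $\Pi$ is convex and compact. By the minimax theorem of Sion (1958), the value equals $\sup_h\{\E[h(O)]+\min_{z,p}(\phi-Kh)\}$. Since $K$ preserves constants, adding this minimum to $h$ gives the stated form.

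Now let $\Y$ be finite, and put $x_k(z)=\E[1\{V=z\}b_k(P)]$. Then $\PP(V=z,D=d)=x_{|d|}(z)$, which gives the objective and the linear constraints. These constraints also force the total mass to be one. It remains to describe the vectors $(\int b_k\,dG)_{k=0}^T$ generated by finite measures $G$ on $[0,1]$.

By the solution of the truncated Hausdorff moment problem (Karlin and Studden, 1966, Chapter IV), a linear functional on polynomials of degree at most $T$ comes from such a measure if and only if it is nonnegative on the following polynomials of degree at most $T$: all $s^2$ and $p(1-p)s^2$ when $T$ is even, and all $(1-p)s^2$ and $ps^2$ when $T$ is odd. Expand each $s$ in the basis $p^i(1-p)^{l-i}$, where $l$ is its largest allowed degree. The conditions then become the two displayed matrix inequalities.

For $m=1$, the two-arm version of Assumption \ref{as:iid} implies Assumption \ref{as:two}. Conversely, taking $R=\delta_V$ makes any compatible $\Pi$ satisfy it.
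\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Assumption \ref{as:iid} does not restrict the untreated outcomes, so they can always be drawn from their observed distribution given $D$ and the treated outcomes. A distribution of $(P,R)$ is therefore compatible if and only if it reproduces the measures $\E[b_k(P)R^{\otimes k}]$ for $k=1,\dots,T$. Mixtures of compatible distributions are compatible, so the identified set is convex. It is contained in the set of Theorem \ref{thm:main}.

Let $F^\circ=\E[\{1-\lambda(G_R)\}R]$, and let $F'\ge F^\circ$ be a probability measure. Replace the conditional distribution $G_R$ by $G_R^*+\lambda(G_R)\delta_0$. This preserves the measures above. If the event $\{P=0\}$ now has positive probability, replace $R$ on it by the normalization of $F'-F^\circ$. This also preserves them, because $b_k(0)=0$ for $k\ge1$. The new distribution of $Y(1)$ is $F'$. Hence the identified set contains every $F'\ge F^\circ$, which gives the lower bound on the length.

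(i) Under independence, $G_R$ and $G_y$ both equal the marginal distribution $G$ of $P$. Thus $F^\circ=\{1-\lambda(G)\}F=\uF$.

(ii) Let $G'=G^*+\lambda(G)\delta_0$, with $G^*$ from Lemma \ref{lem:one}(ii). For odd $T$, the analogue of $\lambda(G)$ for $Y(0)$ is the infimum of $\int pq^2\,dG=\int pq^2\,dG'$ over $q$ of degree at most $r$ with $q(1)=1$. This integral is at least $G'(\{1\})$, with equality when $q$ vanishes at the interior atoms of $G'$. So $G'$ has the largest possible atoms at both endpoints.

Draw $P$ from $G'$ independently of $R$. The full data are unchanged. On $\{P=0\}$, replace the $Y(1)$ marginal of $R$ by an arbitrary distribution and keep the other marginal. On $\{P=1\}$, do the same for $Y(0)$. The replaced outcomes are never observed, and every element of the product set is obtained.

(iii) Let $u=(PR(\{1\}),PR(\{0\}),1-P)'$. Compatibility means reproducing the matrix
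\[
A=\E[uu']=\begin{pmatrix}\pi_{11}&\pi_{10}&\pi_1\\\pi_{10}&\pi_{00}&\pi_0\\\pi_1&\pi_0&\PP(N=0)\end{pmatrix}.
\]
Any decomposition $A=\sum_ja_ja_j'$ into nonzero nonnegative vectors yields a compatible distribution, which puts probability $(\mathbf1'a_j)^2$ on $u=a_j/\mathbf1'a_j$.

Let $c$ be the first column of $A$. The matrix $A-cc'/\pi_{11}$ is positive semidefinite and has a zero first row. Its remaining off-diagonal entry is $\pi_0-\pi_{10}\pi_1/\pi_{11}\ge0$. Cholesky factorization therefore decomposes it into nonnegative vectors with first coordinate zero, and for these we take $R=\delta_0$. The vector $c/\sqrt{\pi_{11}}$ has probability $(\mathbf1'c)^2/\pi_{11}$ and $R(\{1\})=\pi_{11}/(\pi_{11}+\pi_{10})$. With $f_1=\pi_1$ and $f_2=\pi_{11}+\pi_{10}$, this distribution has
\[
\E[Y(1)]=(f_1+f_2)^2/f_2=\uF(\{1\}).
\]
Thus the lower bound is attained. Exchanging the outcome labels gives the upper bound, and convexity gives the values between them.
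\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
A symmetric matrix is \emph{completely positive} if it is a finite sum of matrices $aa'$ with $a\ge0$. Such matrices form a closed convex cone. Dickinson and Gijben (2014) prove that weak membership in this cone is NP-hard. In particular, the following task is NP-hard: given a rational symmetric $n\times n$ matrix $A$ and a rational $\eta>0$, correctly assert either that $A$ is not in the cone or that it is within Frobenius distance $\eta$ of the cone. We solve this task with at most $n-1$ calls to an oracle for our problem.

If $A$ has a negative entry, it is not in the cone. Otherwise let $\varepsilon=\eta/n^2$, and let $A_k$ be the leading $k\times k$ block of $A$ plus $(k-1)\varepsilon I$. The matrix $A_1$ is completely positive. Suppose that $A_{k-1}$ is known to be completely positive, and write
\[
A_k=\begin{pmatrix}A_{k-1}+\varepsilon I&a\\a'&c\end{pmatrix},\qquad s=\|a\|^2/\varepsilon .
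\]
With $\iota_i$ the $i$th unit vector, the matrix
\[
B=A_k+s\,\iota_k\iota_k'=\begin{pmatrix}A_{k-1}&0\\0&c\end{pmatrix}+\frac1\varepsilon\sum_{i<k}(\varepsilon\iota_i+a_i\iota_k)(\varepsilon\iota_i+a_i\iota_k)'
\]
is completely positive. Let $S>0$ be the sum of its entries.

Take $\Y=\{0,y_1,\dots,y_{k-1}\}$ with $y_i=i/(k-1)$. Give a member the label $i<k$ if it is treated with outcome $y_i$, and the label $k$ if it is untreated with outcome $0$. Let $B/S$ be the joint distribution of the two labels. As in the proof of Theorem \ref{thm:iid}(iii), a distribution of $(P,R)$ is compatible exactly when $PR(\{0\})=0$ almost surely and $\E[uu']=B/S$, where
\[
u=(PR(\{y_1\}),\dots,PR(\{y_{k-1}\}),1-P)'.
\]
Since $B$ is completely positive, these data are compatible with Assumption \ref{as:iid}.

We claim that $\theta=1-s/S$ is in the identified set if and only if $A_k$ is completely positive. Suppose $\theta$ is attained. Since $Y(1)\ne0$ almost surely on $\{P>0\}$, we have $\PP(P=0)\ge s/S$. As $u=\iota_k$ on $\{P=0\}$, the matrix $A_k/S=\E[uu']-(s/S)\iota_k\iota_k'$ is completely positive. Conversely, a decomposition of $A_k/S$ gives groups of total probability $1-s/S$, all of which can be assigned nonzero treated outcomes. Adding groups of probability $s/S$ with $P=0$ and $R=\delta_0$ attains $\theta$.

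We test $A_2,\dots,A_n$ in turn and stop at the first failure. Each query has polynomial size and has compatible data. If $A$ is completely positive, so is every $A_k$. A failure therefore shows that $A$ is not in the cone. If no test fails, then $A+(n-1)\varepsilon I$ is in the cone and is within distance $\eta$ of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
We treat the lower endpoint, since the upper endpoint follows by replacing $Y$ with $1-Y$. For $g\in\mathcal G_n$ we have $|YW_g|\le C_n$. Conditional on the first sample, $\hat L$ is a mean of i.i.d.\ variables whose expectation is at most $L$, by \eqref{eq:gap}. Hoeffding's inequality gives $\PP(\hat L-c_n>L)\le\alpha/2$. A union bound over the two endpoints proves the coverage statement.

For convergence, let $E_{jk}$ be the event that $Y$ lies in the $j$th interval, $D_1=1$, and $N=k$. Let $a_{jk}=\E[Y1_{E_{jk}}]$, and let $\hat a_{jk}$ be its analogue in the first sample. Uniformly over $g\in\mathcal G_n$, the sample mean of $YW_g$ differs from its expectation by at most $C_n\sum_{j,k}|\hat a_{jk}-a_{jk}|$. The events $E_{jk}$ are disjoint, so this quantity has expectation at most
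\[
C_n\sum_{j,k}\sqrt{\PP(E_{jk})/n}\le C_n\sqrt{J_nT/n}\to0 .
\]
Also $c_n\to0$, and the conditional variance of $\hat L$ is at most $C_n^2/n\to0$. Hence $\hat L-c_n-\sup_{g\in\mathcal G_n}\E[YW_g]\to0$ in probability.

It remains to show that this supremum tends to $L$. Take $\mu=\sum_{k\ge1}M_k$, so that $\mu$ is finite and $f_k\le1$. Let $g^B=g^*1\{\|g^*\|_\infty\le B\}$. By \eqref{eq:gap},
\[
L-\E[YW_{g^B}]=\int_{\{\|g^*\|_\infty>B\}}y\,v'H^+v\,d\mu ,
\]
which tends to zero as $B\to\infty$, because $v'H^+v$ is integrable. For fixed $B$, the function $g^B$ is a limit in $L^1(\mu)$ of dyadic step functions bounded by $B$. Each $\omega_k$ is Lipschitz on bounded sets, so the values $\E[YW_g]$ converge along this approximation. Every such step function belongs to $\mathcal G_n$ for all large $n$, which completes the proof.
\end{proof}

\end{document}
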